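\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}

\title[The bridge number of arborescent links]{The bridge number of arborescent links \\ with large or alternating weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove the meridional rank conjecture for the arborescent links of arbitrary plane trees with weights different from $0,\pm1$, and for all links with a connected alternating arborescent diagram. In the first case, the bridge number is the maximal component number of the tree. In the second case, it is given by a simple recursion, and can be smaller than that number by an arbitrary amount. The lower bounds come from linear representations that send meridians to reflections.
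\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

An arborescent link is the boundary of a surface plumbed from unknotted twisted bands along a plane tree $T$; see~\cite{BS,Ga}. The weight $w_v$ of a vertex $v$ counts the half twists in its band. Equivalently, these links are the closures of Conway's algebraic tangles~\cite{Co}. We write $L(T)$ for the link of a weighted tree, with the sign convention in which the two-vertex tree with weights $2,-2$ gives the figure-eight knot.

The meridional rank $\mu(L)$ of a link $L$ is the least number of meridians that generate its group. The bridge number $\beta(L)$ is the least number of local minima of a height function on a link isotopic to $L$. One always has $\mu(L)\leq\beta(L)$, and the meridional rank conjecture of Cappell and Shaneson predicts equality~\cite[Problem~1.11]{Ki}. Among arborescent links, it was proved for generalised Montesinos links by Boileau and Zieschang~\cite{BoZ}, for links of meridional rank at most three by Boileau, Zimmermann, Jang and Weidmann~\cite{BZ,BJW}, and for bipartite trees with non-zero even weights by Baader, Blair and Kjuchukova~\cite{BBK}.

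The closest earlier work is that of Baader, Blair, Kjuchukova and Misev~\cite{BBKM}. Let $m(T)$ be the largest number of components of $L(T)$ as the weights vary. Let the flattening number $f(T)$ be the least number of edges whose removal from $T$ leaves no vertex of valency above two. They showed that every weighted plane tree satisfies
\begin{equation}\label{known}
\beta(L(T))\leq m(T)=f(T)+2.
\end{equation}
They also proved $\mu(L(T))=m(T)$ when no weight is $0$ or $\pm1$ and $T$ has many twigs, which requires every branching point to be joined to at least three leaves by unbranched paths. Our first result removes the hypothesis on the shape of the tree. Call a vertex \emph{light} if its weight is $0$ or $\pm1$, and \emph{heavy} otherwise.

\begin{theorem}\label{heavy}
Let $T$ be any plane tree with all weights $\neq 0,\pm1$. Then
$$\mu(L(T))=\beta(L(T))=m(T).$$
More generally, this holds whenever each light vertex of $T$ has at least three neighbours of valency at most two.
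\end{theorem}

The second statement allows arbitrary weights at the branching points if $T$ has many twigs, or if no two branching points are adjacent.

In general, light vertices can push the bridge number below $m(T)$, so a finer count is needed. Choose signs $\varepsilon_v=\pm1$ with $\varepsilon_vw_v\geq0$; the choice is free at vertices of weight zero. An edge is \emph{alternating} if its ends have opposite signs. Choose a root $r$. Working from the leaves to the root, we attach to each vertex $v$ a slope $F_v\in\Q\cup\{\infty\}$ and an integer $c_v$. For each child $u$ of $v$ put
$$G_u=-\varepsilon_u\varepsilon_v/F_u,$$
and let $k_v$ be the number of children with $G_u\notin\Z$. Here $1/0=\infty=-\infty$, $1/\infty=0$, and $\infty+n=\infty$ for $n\in\Z$. Summing over the children of $v$, set
$$(F_v,c_v)=
\begin{cases}
\bigl(|w_v|+\sum G_u,\ \sum c_u\bigr) & \text{if } k_v\leq1,\\[2pt]
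\bigl(\infty,\ k_v-1+\sum c_u\bigr) & \text{if } k_v\geq2.
\end{cases}$$
Finally, let
$$d(T)=
\begin{cases}
c_r+1 & \text{if } F_r=1/n \text{ for an integer } n\geq0,\\
c_r+2 & \text{otherwise.}
\end{cases}$$

\begin{theorem}\label{alt}
Let $T$ be a weighted plane tree, with signs such that every edge incident to a light vertex is alternating. Then, for any choice of root,
$$\mu(L(T))=\beta(L(T))=d(T).$$
In particular, the meridional rank conjecture holds for every link with a connected alternating arborescent diagram.
\end{theorem}

For example, let the root have $s\geq2$ children, each with two children, each of which carries two leaves. Make all edges alternating. If all weights are $\pm2$, then $(F_r,c_r)=(\infty,3s-1)$, so the two theorems give $m(T)=3s$. If the $s$ children of the root have weight $\pm1$ instead, then $(F_r,c_r)=(s+2,2s)$, and the bridge number drops to $2s+2$.

We do not settle the conjecture for all arborescent links. The remaining trees have light vertices on non-alternating edges. These can produce tangles such as the sum of the rational tangles $1/2$ and $-1/3$, whose closure is the unknot. The formula of Theorem~\ref{alt} can then fail: Jang's list of three-bridge links~\cite{Ja} contains closures of the sum of three rational tangles and a rotated copy of this tangle, for which the recursion gives four.

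The lower bounds in~\cite{BBK,BBKM} come from Coxeter quotients. We keep from these papers the idea of giving a single color to the twist region of a branching point, but we color by arbitrary linear reflections. The angles between them need not be those of a Coxeter system, and this freedom lets colorings be glued along any tree. The resulting bound on the meridional rank is a version of Cornwell's bound by KCH representations~\cite{C1,C2}, which was recently applied to iterated Whitehead doubles in~\cite{GGLW}. In the next section we prove Theorem~\ref{heavy} and the inequality
$$d(T)\leq\mu(L(T))$$
of Theorem~\ref{alt}. In the third section we cut the diagram into pieces and reassemble them in a suitable order, to obtain
$$\beta(L(T))\leq d(T).$$

\section{Reflection colorings for arborescent links}

Let $V$ be a real vector space with a symmetric bilinear form, possibly indefinite or degenerate. A \emph{color} is a line spanned by a vector $a\in V$ with $\langle a,a\rangle=1$. It determines the reflection $s_a(x)=x-2\langle x,a\rangle a$, an isometry of order two. A \emph{coloring} of a link or tangle diagram assigns a color to each arc, so that at each crossing the reflection of the over-arc exchanges the colors of the two under-arcs. We always take $V$ to be spanned by the colors that occur, and call $\dim V$ the \emph{rank} of the coloring. The next statement is essentially contained in~\cite{C1}.

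\begin{proposition}\label{lower}
If a diagram of $L$ has a coloring of rank $\rho$, then $\mu(L)\geq\rho$.
\end{proposition}

\begin{proof}
We have $gs_ag^{-1}=s_{ga}$ for every isometry $g$. Hence sending each Wirtinger generator to the reflection of its arc defines a representation of the link group, under which all meridians act as reflections. Suppose that $n$ meridians generate the group, and let $U$ be the span of the $n$ corresponding lines. These meridians preserve $U$ and act trivially on $V/U$, so the whole group does. If $a$ is a unit vector in the color of an arc, it follows that $2a=a-s_a(a)\in U$. Thus $U=V$ and $n\geq\rho$.
\end{proof}

In this section, a tangle is a diagram in a square with four endpoints NW, SW, NE, SE. The sum $A_1+A_2$ places $A_2$ to the right of $A_1$. The closure $N(A)$ joins NW to NE and SW to SE. We write $[0]$ for two horizontal arcs, and $[1]$ for the crossing whose over-arc joins SW to NE.

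For $x\in\R/\Z$, let $\lambda_x$ be the line at angle $\pi x$ in the Euclidean plane $\R^2$. Its reflection sends $\lambda_y$ to $\lambda_{2x-y}$, so colorings in $\R^2$ are Fox colorings. A coloring of a tangle has \emph{type} $(\varphi,\psi)\neq(0,0)$ if some linear isometric embedding $\R^2\to V$ sends
$$\lambda_0,\quad \lambda_\varphi,\quad \lambda_\psi,\quad \lambda_{\varphi+\psi}$$
to the colors at NW, SW, NE, SE, in this order. It has type $(0,0)$ if all four endpoints have the same color. Composing with isometries of $\R^2$, we may add a constant to the four angles, or replace $(\varphi,\psi)$ by $(-\varphi,-\psi)$. A coloring of $A$ with $\psi=0$ extends to $N(A)$.

\begin{lemma}\label{glue}
Let $A_1,A_2$ have colorings of types $(\varphi,\psi_1),(\varphi,\psi_2)$ and ranks $\rho_1,\rho_2$.
\begin{enumerate}
\item[(a)] The sum $A_1+A_2$ has a coloring of type $(\varphi,\psi_1+\psi_2)$. Its rank is $\rho_1+\rho_2-1$ if at least one of the two types is $(0,0)$, and $\rho_1+\rho_2-2$ otherwise.
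\item[(b)] If $\varphi=0$ and $\psi_1,\psi_2\neq0$, then for every $\psi\neq0$ the sum has a coloring of type $(0,\psi)$ and rank $\rho_1+\rho_2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_1,V_2$ be the two spaces. We form $V$ from $V_1\oplus V_2$ by identifying a subspace $W$ of $V_1$ isometrically with a subspace of $V_2$. Extend a basis of $W$ to bases of $V_1$ and $V_2$. The products between the new basis vectors of $V_1$ and those of $V_2$ can be chosen freely, and every choice gives a form on $V$ extending the two given forms. The crossing conditions remain valid in $V$. We therefore get a coloring of the sum, of rank $\rho_1+\rho_2-\dim W$, provided the colors of the two connecting strands agree.

If neither type is $(0,0)$, the colors at the endpoints of each $A_i$ span a Euclidean plane. Identify these planes so that the four angles of $A_1$ are $0,\varphi,\psi_1,\varphi+\psi_1$, and those of $A_2$ are $0,\varphi,\psi_2,\varphi+\psi_2$ shifted by $\psi_1$. If one type is $(0,0)$, then $\varphi=0$, so the connecting strands carry a single color in each $A_i$. Let $W$ be this line. This proves (a).

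For (b), take the same line $W$, spanned by $y$. Let $x\in V_1$ and $z\in V_2$ be unit vectors in the colors at the far left and the far right. Neither is proportional to $y$, so we may include them in the two bases and set $\langle x,z\rangle=\cos\pi\psi$, where $0<\psi<1$. Then $x,z$ span a Euclidean plane, and the type is $(0,\psi)$.
\end{proof}

We write slopes as $p/q$ in lowest terms with $q\geq0$, and $\infty=1/0$. Let $A$ be a tangle and $c$ an integer. We use three properties of the pair $(A,c)$.
\begin{itemize}
\item It \emph{carries} $p/q$ if, for each $t\neq0$ in $\R/\Z$, the tangle $A$ has a coloring of type $(qt,pt)$ and rank at least $c+2$.
\item It is \emph{pinched} if $A$ has a coloring of some type $(0,\psi)$ and rank at least $c+1$.
\item It is \emph{anchored} if either $A$ has a coloring of type $(0,0)$ and rank at least $c+1$, or $(A,c-1)$ carries a slope $p/q$ with $p,q\geq2$. We speak of an anchor of the first or the second kind.
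\end{itemize}
The first property extends the description of the fraction of a rational tangle by Fox colorings~\cite{KL}. Note that $(qt,pt)\neq(0,0)$ when $t\neq0$. An anchored pair is pinched, and it also has a coloring with $\psi=0$ and rank at least $c+1$; for an anchor of the second kind, take $t=1/q$ and $t=1/p$. The pairs $([0],0)$ and $([1],0)$ carry the slopes $0$ and $1$, and constant colorings show that they are anchored.

\begin{lemma}\label{sum}
Suppose that $(A_i,c_i)$ carries $G_i=p_i/q_i$ for $i=1,2$. Let $A$ be the sum of $A_1$ and $A_2$ in either order, and let $c=c_1+c_2$.
\begin{enumerate}
\item[(a)] If $G_1\in\Z$ and $(A_1,c_1)$ is pinched, then $(A,c)$ carries $G_1+G_2$.
\item[(b)] If both pairs are pinched, then so is $(A,c)$.
\item[(c)] If $G_1,G_2\notin\Z$, then $(A,c+1)$ carries $\infty$.
\item[(d)] Let $G_1,G_2\notin\Z$. If $q_1,q_2$ are coprime, then $(A,c)$ carries $G_1+G_2$. Otherwise $A$ has a coloring of type $(0,0)$ and rank at least $c+2$.
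\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $t\neq0$, color $A_2$ with type $(q_2t,p_2t)$. If $q_2t\neq0$, color $A_1$ with type $(q_2t,G_1q_2t)$. Lemma~\ref{glue}(a) gives the required type, with rank at least $(c_1+2)+(c_2+2)-2$. If $q_2t=0$, the required type is $(0,p_2t)$, and $p_2t\neq0$. Use a coloring of $A_1$ of type $(0,\psi_1)$ and rank at least $c_1+1$. Apply Lemma~\ref{glue}(a) if $\psi_1=0$, and Lemma~\ref{glue}(b) otherwise. The rank is at least $(c_1+1)+(c_2+2)-1$.

(b) One of the two parts of Lemma~\ref{glue} gives a coloring with $\varphi=0$ and rank at least $(c_1+1)+(c_2+1)-1$.

(c) Since $q_i\neq1$, it has a divisor $e\geq2$; any $e$ will do if $q_i=0$. As $p_i$ is invertible modulo $e$, the type $(0,1/e)$ is of the form $(q_it,p_it)$. So both tangles have colorings with $\varphi=0$, $\psi\neq0$ and rank at least $c_i+2$. Now apply Lemma~\ref{glue}(b).

(d) If $e\geq2$ divides $q_1$ and $q_2$, apply Lemma~\ref{glue}(a) to colorings of types $(0,1/e)$ and $(0,-1/e)$. If $q_1,q_2$ are coprime, then both are at least two, and $G_1+G_2=(p_1q_2+p_2q_1)/(q_1q_2)$ in lowest terms. Let $t\neq0$. If $q_1q_2t=0$, part (c) provides the required coloring. Otherwise, color $A_1$ with parameter $q_2t$ and $A_2$ with parameter $q_1t$, and apply Lemma~\ref{glue}(a).
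\end{proof}

We now describe the diagram of $L(T)$, for a tree with a root and signs. In the usual description, the tangle of a vertex $v$ is a sum of $|w_v|$ crossings of sign $\varepsilon_v$ and of the tangles of its children, each rotated by a quarter turn. Let $A_v$ be this tangle if $\varepsilon_v=1$, and its reflection in a vertical line if $\varepsilon_v=-1$. Then $L(T)=N(A_r)$ up to mirror image, and
\begin{center}
$A_v$ is a sum of $|w_v|$ copies of $[1]$ and one tangle $B_u$ for each child $u$.
\end{center}
Here $B_u$ is the reflection of the diagram $A_u$ in a diagonal of the square if the edge $uv$ is alternating, and a quarter turn of $A_u$ otherwise. The empty sum is $[0]$. The order of the summands will play no role.

A diagonal reflection changes the type $(\varphi,\psi)$ to $(\psi,\varphi)$, and a quarter turn changes it to $(-\psi,\varphi)$. Hence $(B_u,c_u)$ carries $G_u$ if $(A_u,c_u)$ carries $F_u$. Diagonal reflections also preserve anchored pairs. We assign the slope $G_u$ and the number $c_u$ to the summand $B_u$, and the slope $1$ and the number $0$ to a crossing. Properties of a summand always refer to this number. A summand is \emph{integral} if its slope is an integer.

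Connected alternating arborescent diagrams fit this description with all edges alternating. Indeed, in a tangle built from crossings by horizontal and vertical sums, the regions above and below all the crossings have the same checkerboard color. If the closure is connected and alternating, then all crossings are therefore equal to $[1]$, up to mirror image. Moreover, a vertical sum is the diagonal reflection of a horizontal sum, and this reflection fixes $[1]$. So the last assertion of Theorem~\ref{alt} follows from the first.

\begin{lemma}\label{vertex}
Suppose that every summand of $A_v$ carries its slope, and that the integral summands are pinched. Then $(A_v,c_v)$ carries $F_v$. It is pinched if $k_v=0$. It is anchored in each of the following cases:
\begin{enumerate}
\item[(i)] $k_v\geq3$;
\item[(ii)] $k_v=2$, and $G_u\in[0,\infty]$ for all children $u$;
\item[(iii)] $k_v=2$, $v$ is heavy, and $G_u\in(-1,\infty]$ for all children $u$.
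\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_v\leq1$. Start with the non-integral summand, or with $[0]$ if there is none, and add the integral summands one at a time. Lemma~\ref{sum}(a) and (b) give the claims.

Let $k_v\geq2$. Divide the sum into $k_v$ consecutive \emph{blocks}, each containing one non-integral summand. By Lemma~\ref{sum}(a), each block carries the sum of its slopes, which is not an integer. Adding the blocks from left to right with Lemma~\ref{sum}(c) shows that $(A_v,c_v)$ carries $\infty$.

Now apply Lemma~\ref{sum}(d) to the last of these additions, where $c=c_v-1$. If $q_1,q_2$ are not coprime, we obtain an anchor of the first kind. This includes case (i), in which $q_1=0$. Otherwise $k_v=2$, and $(A_v,c_v-1)$ carries $|w_v|+\sum G_u$, a slope with denominator $q_1q_2\geq2$. In cases (ii) and (iii) the integral slopes are non-negative. The two non-integral slopes are at least $1/q_i$ in case (ii), and at least $-1+1/q_i$ in case (iii). In both cases
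$$|w_v|+\sum G_u\geq\frac1{q_1}+\frac1{q_2},$$
so the numerator is at least $q_1+q_2$. This is an anchor of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heavy}]
Choose any signs, and a root $r$ of valency at most one. A vertex of valency at most two is heavy by hypothesis, and has at most one child.

We first show by induction that $1<F_v<\infty$ whenever $k_v\leq1$. Suppose this holds below $v$. Then a child $u$ has $G_u=0$ if $k_u\geq2$, and $0<|G_u|<1$ if $k_u\leq1$. In particular, every child of valency at most two counts towards $k_v$. So a light vertex has $k_v\geq2$, and even $k_v\geq3$ if its parent has valency at least three. If $k_v\leq1$, then $v$ is therefore heavy, and $F_v$ is finite and larger than $2-1$.

Next we show by induction that $(A_v,c_v)$ carries $F_v$, and that it is anchored if $k_v\geq2$ and the parent of $v$ has valency at least three. If $v$ has valency at most two, then $A_v$ is obtained from $[0]$ or from a single $B_u$ by adding crossings, and Lemma~\ref{sum}(a) applies. Let $v$ have valency at least three. Every child $u$ with $G_u\in\Z$ has $k_u\geq2$, so $(A_u,c_u)$ is anchored. It thus has a coloring with $\psi=0$ and rank at least $c_u+1$, which means that $B_u$ is pinched. Lemma~\ref{vertex} now gives both claims, using case (i) if $v$ is light, and case (i) or (iii) if $v$ is heavy.

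At the root, $F_r=p/q$ is finite and larger than one, so $p\geq2$. The parameter $t=1/p$ gives a coloring of $N(A_r)$, and $\mu(L(T))\geq c_r+2$ by Proposition~\ref{lower}.

Finally, at each vertex $v$ with $k_v\geq2$, remove the edge to the parent, and the edges to all but two of the children with $G_u\neq0$. This removes $\sum_{k_v\geq2}(k_v-1)=c_r$ edges, among them all edges to children with $G_u=0$. A vertex with $k_v\geq2$ keeps two edges, and any other vertex keeps at most $k_v+1\leq2$. Hence $f(T)\leq c_r$, and~\eqref{known} yields
$$m(T)=f(T)+2\leq\mu(L(T))\leq\beta(L(T))\leq m(T).$$
\end{proof}

For the rest of the paper, $T$ satisfies the hypothesis of Theorem~\ref{alt}, and the root is arbitrary.

\begin{lemma}\label{slopes}
Every vertex has $F_v\in[0,\infty]$, and every heavy vertex has $F_v\in(1,\infty]$. The slopes of the summands of $A_v$ lie in $(-1,\infty]$, and they lie in $[0,\infty]$ if $v$ is light. If $F_v=0$, then all summands have slope $0$. If $F_v=1/n$ with $n\geq1$, then one summand has slope $1/n$ and the others have slope $0$.
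\end{lemma}

\begin{proof}
We use induction. If the edge to a child $u$ is alternating, then $G_u\in[0,\infty]$. Otherwise $u$ and $v$ are both heavy, and $G_u\in(-1,0]$. This proves the claims on the range of the summands. If $k_v\leq1$, at most one summand has negative slope, and the claims on the range of $F_v$ follow. If $F_v\leq1$, then $v$ is light, and $F_v$ is a sum of non-negative slopes of which at most one is not an integer. This gives the last two claims.
\end{proof}

\begin{proposition}\label{colorings}
For every vertex $v$, the following hold.
\begin{enumerate}
\item The pair $(A_v,c_v)$ carries $F_v$. It is pinched if $F_v\in\Z$.
\item It is anchored if $F_v\in\{0,1,\infty\}$.
\item If $F_v=1/n$ with $n\geq0$, then $A_v$ has a coloring with $\psi=0$ and rank at least $c_v+1$.
\end{enumerate}
Consequently, $\mu(L(T))\geq d(T)$.
\end{proposition}

\begin{proof}
Assume (1)--(3) for the children of $v$. Then all summands of $A_v$ carry their slopes by (1), and the integral ones are pinched by (3). Since $F_v\in\Z$ implies $k_v=0$, Lemma~\ref{vertex} proves (1). Together with Lemma~\ref{slopes}, it also proves (2) when $k_v\geq2$. Statement (3) for $n=0,1$ follows from (2), and the empty sum $[0]$ is anchored.

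Three cases remain. In each, we start with one summand and add the others, which are integral, one at a time. We write $(A,c)$ for the part already built, and $(A',c')$ for the next summand. The latter is pinched and has slope $j\geq0$. By Lemma~\ref{sum}(a), the pair $(A,c)$ always carries the sum of its slopes.

\smallskip
\emph{Case 1: $F_v=\infty$ and $k_v=1$.} Start with the summand $B_u$ of slope $\infty$. Since $F_u=0$, the vertex $u$ is light and the edge $uv$ is alternating, so $B_u$ is anchored. We check that adding $A'$ preserves this property. Color $A'$ with a type $(0,\psi)$ and rank at least $c'+1$. If $\psi\neq0$, color $A$ with type $(0,-\psi)$, which is possible as $(A,c)$ carries $\infty$. Lemma~\ref{glue}(a) gives type $(0,0)$ and rank at least $(c'+1)+(c+2)-2$, an anchor of the first kind. If $\psi=0$ and $(A,c)$ has an anchor of the first kind, then so does the sum, again by Lemma~\ref{glue}(a). If $(A,c-1)$ carries $p/q$ with $p,q\geq2$, then Lemma~\ref{sum}(a) gives the sum an anchor of the second kind, with slope $j+p/q$.

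\smallskip
\emph{Case 2: $F_v\in\{0,1\}$.} The vertex $v$ is light, so its edges are alternating. All summands have slope $0$ or $1$, and so are anchored, by (2) for the children. Start with any of them. If $(A,c)$ and $(A',c')$ both have anchors of the first kind, then so does their sum, by Lemma~\ref{glue}(a). Otherwise one of them has an anchor of the second kind, while the other is pinched and carries a non-negative integer. Lemma~\ref{sum}(a) then gives the sum an anchor of the second kind.

\smallskip
\emph{Case 3: $F_v=1/n$ with $n\geq2$.} Start with the summand $B_u$ of slope $1/n$. Since $F_u=n$, the pair $(A_u,c_u)$ is pinched, so $B_u$ has a coloring with $\psi=0$ and rank at least $c_u+1$. The other summands have slope $0$, and are anchored as in Case~2. Suppose that $A$ has a coloring of type $(\varphi,0)$ and rank at least $c+1$.

If $(A',c')$ has an anchor of the first kind, then $A'$ also has a coloring of type $(\varphi,0)$. Its rank is at least $c'+1$ for $\varphi=0$, and at least $c'+2$ for $\varphi\neq0$, as $(A',c')$ carries $0$. Either way, Lemma~\ref{glue}(a) colors the sum with type $(\varphi,0)$ and rank at least $c+c'+1$.

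Otherwise $(A',c'-1)$ carries $p/q$ with $p,q\geq2$. Put $t=1/(pn+q)$, so that $pt\neq0$ and $-npt=qt$ in $\R/\Z$. Color $A'$ with type $(qt,pt)$ and rank at least $c'+1$. Since $(A,c)$ carries $1/n$, we can color $A$ with type $(qt,-pt)$ and rank at least $c+2$. Lemma~\ref{glue}(a) colors the sum with type $(qt,0)$ and rank at least $c+c'+1$. This completes the induction.

\smallskip
Now write $F_r=p/q$. If $p=1$, then (3) gives a coloring of $N(A_r)$ of rank at least $c_r+1$. If $p\neq1$, there is a $t\neq0$ with $pt=0$, and (1) gives a coloring of $N(A_r)$ of rank at least $c_r+2$. We conclude with Proposition~\ref{lower}.
\end{proof}

\section{Bridge number of arborescent tangles and links}

We now allow tangles with any even number of endpoints. Such a tangle $X$ is drawn in a disc, and represents a properly embedded $1$-manifold in a ball. Let $b(X)$ be the least number of local minima of the distance from the centre, taken over all identifications with the unit ball for which the $1$-manifold misses the centre, is transverse to the boundary, and has this distance as a Morse function.

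A trivial arc has $b=1$, and the tangles $[0]$ and $[1]$ have $b=2$. Attaching a crossing to two adjacent endpoints does not change $b$, as it does not change the homeomorphism type. Joining two adjacent endpoints by a cap does not increase $b$, as it only adds a local maximum. If $X$ has no endpoints, then $\beta(X)\leq b(X)$.

We glue tangles by identifying an arc in the boundary of one disc with an arc in the boundary of the other, matching the endpoints on these arcs. The next lemma is a variation on the construction behind Schubert's upper bound for the bridge number of a connected sum~\cite{Sch}.

\begin{lemma}\label{bridge}
Let $X\cup Y$ be glued along $j\geq1$ endpoints, where $Y$ has $2\ell$ endpoints in total. Then
$$b(X\cup Y)\leq b(X)+b(Y)-1.$$
If $j=2\ell-1$, then
$$b(X\cup Y)\leq b(X)+b(Y)-\ell.$$
\end{lemma}

\begin{proof}
Put $Y$ in a position with $b(Y)$ local minima. It then has $b(Y)-\ell$ interior local maxima. Let $z$ be any endpoint. Follow $Y$ inwards from $z$ to the first critical point, which is a minimum. Push this minimum to the centre, along a radially monotone path that avoids the rest of $Y$. By an isotopy preserving the concentric spheres, straighten the arc from the centre to $z$ into a radius.

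Remove a small ball around the centre and a thin cone around this radius. The part removed meets $Y$ in an unknotted arc, so this merely shortens the strand at $z$. What remains is a copy of $Y$ in a cylinder $D^2\times[0,1]$, with the endpoint $z$ in the bottom disc and all other endpoints in the top disc. The height function has $b(Y)-1$ interior minima and $b(Y)-\ell$ interior maxima.

Put $X$ in a position with $b(X)$ minima. Attach the cylinder to the boundary sphere of $X$ along one of its end discs, and complete it to a collar of that sphere, extending the unused endpoints of $X$ radially. If $j=1$, let $z$ be the glued endpoint and attach the bottom disc. This adds $b(Y)-1$ minima. For larger $j$, glue along the first endpoint and join the other $j-1$ pairs by caps. If $j=2\ell-1$, we may instead let $z$ be the endpoint that is not glued, and attach the top disc. The maxima in the cylinder then become minima, so this adds $b(Y)-\ell$ minima.
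\end{proof}

Let $A$ be a tangle with four endpoints. Call $(A,c)$ \emph{horizontally transparent} if
$$b(X\cup A)\leq b(X)+c$$
for every tangle $X$ glued to $A$ along exactly its two left endpoints, or exactly its two right endpoints. Say that $(A,c)$ \emph{splits horizontally} if an arc from the left side of the square to the right side cuts $A$ into two tangles $P,Q$, with $2\ell$ endpoints each, such that
$$b(P)+b(Q)\leq c+\ell+1.$$
Vertical transparency and vertical splitting are defined in the same way, with top and bottom in place of left and right. The pair $([1],0)$ is transparent in both directions. The pair $([0],0)$ is horizontally transparent, and splits horizontally with $\ell=1$.

The use of a splitting is that its two parts can be attached at different times. By Lemma~\ref{bridge}, if one part is attached along one endpoint, and the other is later attached along all but one of its endpoints, then these two steps raise $b$ by at most
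\begin{equation}\label{cost}
b(P)+b(Q)-1-\ell\leq c.
\end{equation}

\begin{proposition}\label{upper}
For every vertex $v$, the following hold.
\begin{enumerate}
\item $b(A_v)\leq c_v+2$.
\item If $F_v\in\Z$, then $(A_v,c_v)$ is horizontally transparent.
\item It splits horizontally if $F_v=0$, and vertically if $F_v=\infty$.
\item If $F_v=1/n$ with $n\geq0$, then it is vertically transparent.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume the statements for the children of $v$. Passing from $A_u$ to $B_u$ preserves $b$ and exchanges the two directions. So the integral summands of $A_v$ are horizontally transparent, and those of slope $1/n$ are vertically transparent. Summands of slope $0$ split horizontally, and those of slope $\infty$ split vertically.

\smallskip
(1) If $k_v=0$, attach the summands one at a time to $[0]$. If $k_v\geq1$, divide the sum into $k_v$ blocks with one non-integral summand each. Building a block outwards from that summand shows that its value of $b$ exceeds the sum of its numbers $c_u$ by at most two. Lemma~\ref{bridge} then gives
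$$b(A_v)\leq\sum c_u+2k_v-(k_v-1)=c_v+2.$$

(2) All summands are integral, and can be attached to $X$ one at a time.

\smallskip
(3) If $F_v=0$, all summands have slope $0$ by Lemma~\ref{slopes}, and so split horizontally. This property is preserved by sums. Indeed, suppose that $(A,c)$ and $(A',c')$ split into $P,Q$ and $P',Q'$, with parameters $\ell$ and $\ell'$. The upper parts $P,P'$ meet in one endpoint, and so do the lower parts. Their unions have $2(\ell+\ell'-1)$ endpoints each, and Lemma~\ref{bridge} gives
$$b(P\cup P')+b(Q\cup Q')\leq c+c'+(\ell+\ell'-1)+1.$$

If $F_v=\infty$ and $k_v\geq2$, let $P$ be the first block and $Q$ the sum of the others. Then $\ell=2$, and the estimate in (1) gives
$$b(P)+b(Q)\leq\sum c_u+2+k_v=c_v+3.$$

If $F_v=\infty$ and $k_v=1$, split the summand of slope $\infty$ vertically. Attach the summands on its left to its left part, and those on its right to its right part. They are horizontally transparent, so each raises $b(P)+b(Q)$ by at most its own number, and $\ell$ does not change.

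\smallskip
(4) Let $X$ be glued along the two upper endpoints; the lower endpoints are treated symmetrically. If $n=0$, use the vertical splitting from (3). Attach the left part to $X$ along the endpoint NW. The right part then meets the union in all its endpoints except SE, and~\eqref{cost} applies.

Let $n\geq1$. By Lemma~\ref{slopes}, the tangle $A_v$ is obtained from a vertically transparent summand by adding summands of slope $0$. So let $(A,c)$ be vertically transparent, and let $(A',c')$ split horizontally into an upper part $P$ and a lower part $Q$. By symmetry it suffices to treat $A'+A$. We attach it to $X$ in three steps. First attach $P$, along its endpoint NW. The union $X\cup P$ meets $A$ in exactly its two upper endpoints, so attaching $A$ raises $b$ by at most $c$. Finally attach $Q$, along all its endpoints except SW. By~\eqref{cost}, the total increase is at most $c+c'$.
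\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
The link $N(A_r)$ is obtained from $A_r$ by adding two caps, so $\beta(L(T))\leq c_r+2$ by Proposition~\ref{upper}(1). If $F_r=1/n$ with $n\geq0$, start instead with the upper closing arc $X$, which has $b(X)=1$. Proposition~\ref{upper}(4) gives $b(X\cup A_r)\leq c_r+1$, and adding the lower cap shows $\beta(L(T))\leq c_r+1$. Thus $\beta(L(T))\leq d(T)$ in both cases. With Proposition~\ref{colorings}, we obtain
$$d(T)\leq\mu(L(T))\leq\beta(L(T))\leq d(T).$$
\end{proof}

\end{document}
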